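\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\let\tilde\widetilde
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\hN}{\widehat{\mathcal{N}}}
\newcommand{\conn}{^\circ}
\newcommand{\sep}{^{\mathrm{sep}}}
\newcommand{\inv}{^{-1}}
\newcommand{\lsup}[1]{{}^{#1}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title[Lifting stable classes]{Lifting semisimple stable conjugacy classes:
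A short proof of a theorem of Adler and Lansky}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ and $\tilde G$ be quasisplit connected reductive groups over a field $k$,
related by a parascopic datum.
Adler and Lansky proved that conorm maps on maximal tori induce a map from the
semisimple stable conjugacy classes of the dual group $G^*(k)$ to those of
$\tilde G^*(k)$.
We give a short proof, valid over every field and for the more general parascopic
data of their second paper.
It rests on the connectedness of centralizers of tori and on one lemma about
reflections, which we prove by a parity argument, without the classification of
root systems.
\end{abstract}

\maketitle

\addtocounter{section}{-1}
\section{Introduction}

\subsection*{Motivation}
For a connected reductive group $G$ over a finite field $k$, the irreducible
representations of $G(k)$ fall into series indexed by the semisimple conjugacy
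classes of the dual group $G^*(k)$.
To lift series from $G$ to another group $\tilde G$, one therefore lifts such
classes from $G^*$ to $\tilde G^*$.
Adler and Lansky \cite{AL1} did this when $G$ is \emph{parascopic} for $\tilde G$
and a finite group $\Gamma$.
The model case is $G=(\tilde G^\Gamma)\conn$, where $\Gamma$ acts on $\tilde G$
preserving a Borel-torus pair.
Dualizing a norm map gives a \emph{conorm} homomorphism $S\to\tilde G^*$ on each
maximal $k$-torus $S$ of $G^*$.
These maps need not extend to a homomorphism $G^*\to\tilde G^*$, so it is not
evident that they respect conjugacy.
The main theorem of \cite{AL1}, Theorem~11.1, says that they respect stable
conjugacy, over any field.

\subsection*{This paper}
Let $k$ be any field, let $G$ and $\tilde G$ be quasisplit connected reductive
$k$-groups, and fix a parascopic datum for $(\tilde G,\Gamma,G)$.
We reprove the following statements, of which \eqref{stmt:stable} is the main
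theorem.
\begin{enumerate}[(A)]
\item\label{stmt:geometric}
The conorms induce a $k$-morphism $\hN$ between the varieties of semisimple
geometric conjugacy classes of $G^*$ and $\tilde G^*$
(Proposition~\ref{prop:geometric}).
\item\label{stmt:stable}
Conorms defined over $k$ send stably conjugate elements to stably conjugate
elements, and so refine $\hN$ to a map $\hN^{\mathrm{st}}$ of semisimple stable
classes (Theorem~\ref{thm:main} and Remark~\ref{rem:main}).
\item\label{stmt:rational}
Over a perfect field of cohomological dimension at most $1$, the map
$\hN^{\mathrm{st}}$ is a map of semisimple rational classes
(Corollary~\ref{cor:rational}).
\end{enumerate}
In \cite{AL2}, Adler and Lansky restore a condition on coroots that is used, but
not stated, in \cite{AL1}, and they otherwise widen the definition of a parascopic
datum.
We work in this corrected and wider setting.
Without the condition the theorem is false (Example~\ref{ex:needed}).

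The only earlier proof of \eqref{stmt:stable} known to us is that of
\cite[\S\S5--11]{AL1}, which \cite{AL2} carries over.
It builds a Galois-equivariant embedding of Weyl groups, using the description of
orbits of roots in \cite[\S1.3]{KS} and a separate check in type $D_4$.
It then classifies maximal tori by the cohomology of Weyl groups, transports data
and duality maps rationally from torus to torus, and matches cocycles in the four
groups $G^*$, $G$, $\tilde G$, and $\tilde G^*$.

Two observations replace these steps.
First, a reflection for $G$ lifts to the longest element of a root subsystem for
$\tilde G$ that is \emph{defined} by the divisibility property we need.
A parity argument shows that this subsystem is nonempty.
Second, two elements of $\tilde G^*$ that conjugate a conorm in the same way differ
by an element of the centralizer of a torus, and that centralizer is connected.
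So stable conjugacy is insensitive to the choice of lifts, and there are no cocycles
to match.

Several ingredients are borrowed.
The use of divisibility of roots to control connected centralizers comes from
\cite[Proposition~9.4]{AL1}, and the first step in our proof of
Theorem~\ref{thm:main} is also the first step there.
Lifting a reflection to a longest element is a device of Steinberg
\cite[\S1.32]{St}.
Galois-stable conjugacy classes of embeddings of tori are a standard tool; see
\cite[\S2]{Ko} and \cite[Lemma~1.1.10]{KV}.
From \cite{AL1,AL2} our proofs take only definitions.
The results of \cite[\S3]{AL1} on fixed-point groups supply examples of parascopic
data; they are not part of the main theorem, and we do not treat them.

\subsection*{Outline of this paper}
We collect textbook facts in \S\ref{sec:notation} and define parascopic data in
\S\ref{sec:parascopy}.
The lemma on reflections is in \S\ref{sec:reflections}.
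In \S\ref{sec:conorms} we define conorms over $k\sep$, apply the lemma to them, and
deduce \eqref{stmt:geometric}.
In \S\ref{sec:existence} we show that every maximal $k$-torus of $G^*$ carries a
conorm defined over $k$.
Like \cite{AL1}, we use for this a known existence theorem for tori in quasisplit
groups.
Statements \eqref{stmt:stable} and \eqref{stmt:rational} are proved in
\S\ref{sec:main}.
The proof of Theorem~\ref{thm:main} itself does not depend on \S\ref{sec:existence}.

\section{Notation and standard facts}
\label{sec:notation}
Fix a separable closure $k\sep$ of $k$ inside an algebraic closure $\bar k$, and
put $\Gal(k)=\Gal(k\sep/k)$.
This group acts on $k\sep$-morphisms, and a $k\sep$-morphism between $k$-varieties
is defined over $k$ exactly when it is fixed.
We write $\lsup gx=\Int(g)(x)=gxg\inv$.
The symbols $C_H$, $N_H$, and $H\conn$ stand for centralizer, normalizer, and
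identity component.
A torus $S$ has character and cocharacter lattices $X^*(S)$ and $X_*(S)$, on which
a homomorphism $f$ induces maps $f^*$ and $f_*$.
The Weyl group of $(H,S)$ is $W(H,S)$, and $w_\alpha$ is the reflection attached to
a root $\alpha$.

Let $H$ be a connected reductive $k$-group.
Semisimple elements $s_1,s_2\in H(k)$ are \emph{stably conjugate} \cite[\S3]{Ko} if
some $g\in H(k\sep)$ satisfies
\[
\lsup gs_1=s_2,\qquad g\inv\sigma(g)\in C_H(s_1)\conn
\quad\text{for all }\sigma\in\Gal(k).
\]
For semisimple $s\in H(k)$, the group $C_H(s)\conn$ is defined over $k$, and $s$
lies in a maximal $k$-torus of $H$ \cite[9.1, 18.2]{Bo}.

We use three facts about a connected reductive $k\sep$-group $H$.
\begin{enumerate}
\item[(F1)]
Maximal $k\sep$-tori $S\subseteq H$ are split, and every element of $W(H,S)$ has a
representative in $H(k\sep)$.
The pairs $(B,S)$, with $B$ a Borel subgroup containing such an $S$, form one
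$H(k\sep)$-orbit, and the stabilizer of $(B,S)$ is $S(k\sep)$
\cite[8.11, 20.9, 21.2]{Bo}.
\item[(F2)]
The centralizer of any $k\sep$-torus in $H$ is a connected reductive $k\sep$-group
\cite[9.2, 11.12, 13.17]{Bo}.
\item[(F3)]
If $S$ is a maximal $k\sep$-torus and $s\in S(k\sep)$, then $C_H(s)\conn$ is a
reductive $k\sep$-group.
Its Weyl group with respect to $S$ is generated by the reflections in those roots
of $(H,S)$ that take the value $1$ at $s$ \cite[Theorems 3.5.3, 3.5.4]{Ca}.
\end{enumerate}

\section{Parascopic data}
\label{sec:parascopy}
From now on, $G$ and $\tilde G$ are quasisplit connected reductive $k$-groups with
maximal $k$-tori $T$ and $\tilde T$, and $\Gamma$ is a finite group.
Let $\Phi$ and $\tilde\Phi$ be the absolute root systems, and put $X=X_*(T)$ and
$\tilde X=X_*(\tilde T)$.

\begin{defn}
\label{defn:datum}
A \emph{parascopic datum} for $(\tilde G,\Gamma,G)$ consists of
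\begin{itemize}
\item an action of $\Gamma$ on the root datum of $(\tilde G,\tilde T)$ that
commutes with $\Gal(k)$ and stabilizes a positive system $\tilde\Phi^+$, and
\item a $\Gal(k)$-equivariant homomorphism $q\colon\tilde X^\Gamma\to X$,
\end{itemize}
subject to the following requirement.
Put $\nu=\sum_{\gamma\in\Gamma}\gamma$, and define the \emph{norm}
$\NN=q\circ\nu\colon\tilde X\to X$.
Then for each $\alpha\in\Phi$ there must be a root $\tilde\alpha\in\tilde\Phi$ with
\begin{enumerate}
\item[(Q1)] $\langle\alpha,q(x)\rangle=\langle\tilde\alpha,x\rangle$ for all
$x\in\tilde X^\Gamma$;
\item[(Q2)] $\NN(\tilde\alpha^\vee)\in\Q\,\alpha^\vee$.
\end{enumerate}
\end{defn}

\begin{rem}
For a datum $(\phi,j_*)$ as in \cite[Definition~4.1]{AL1}, take $q=j_*\inv$.
Condition P1 there says that $q$ maps $\tilde X^\Gamma$ into $X$, and P2 is (Q1).
Condition (Q2) is the one tacitly used in \cite[Lemma~5.3]{AL1}; see
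\cite[Remark~2.2]{AL2}.
For a datum $(\phi,q^*)$ as in \cite[Definition~2.1]{AL2}, take $q$ to be the
transpose of $q^*$.
That definition requires (Q1), and it requires $q$ to send a positive multiple of
$\nu(\tilde\alpha^\vee)$ to $\alpha^\vee$, which gives (Q2).
As in \cite{AL2}, we put no condition on the rank of $q$.
\end{rem}

Fix a parascopic datum, and extend $q$, $\nu$, and $\NN$ linearly over $\Q$.

\section{Finite-group actions and reflections}
\label{sec:reflections}

\begin{lem}
\label{lem:reflection}
For each $\alpha\in\Phi$ there is an involution $\tilde w\in W(\tilde G,\tilde T)$
such that $\NN\circ\tilde w=w_\alpha\circ\NN$, and such that $\tilde w$ is a
product of reflections $w_\beta$ with $\NN(\beta^\vee)\in\Z\,\alpha^\vee$.
\end{lem}

\begin{proof}
Give $V=\tilde X\otimes\Q$ an inner product invariant under the finite group
$W(\tilde G,\tilde T)\rtimes\Gamma$.
Then $\langle\beta,x\rangle=2(x,\beta^\vee)/(\beta^\vee,\beta^\vee)$ for
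$\beta\in\tilde\Phi$ and $x\in V$, and
\begin{equation}
\label{eq:average}
(x,\nu y)=|\Gamma|\,(x,y)\qquad\text{for }x\in V^\Gamma,\ y\in V.
\end{equation}
Take $\tilde\alpha$ as in Definition~\ref{defn:datum}.
The vector $\nu\tilde\alpha^\vee$ is a sum of coroots of one sign, so it is nonzero.
By \eqref{eq:average}, the integer
$e=\langle\tilde\alpha,\nu\tilde\alpha^\vee\rangle$ is therefore positive.
Put
\[
u=\frac2e\,\nu\tilde\alpha^\vee,
\qquad
R=\{\beta^\vee\in\tilde\Phi^\vee : \nu\beta^\vee\in\Z u\}.
\]
Since $\langle\tilde\alpha,u\rangle=2$, conditions (Q1) and (Q2) give
$q(u)=\alpha^\vee$.
Hence $\NN(R)\subseteq\Z\,\alpha^\vee$.

\emph{The set $R$ is nonempty.}
If $e$ is even, then $\tilde\alpha^\vee\in R$.
If $e$ is odd, then $c=\langle\tilde\alpha,\gamma\tilde\alpha^\vee\rangle$ is odd
for some $\gamma\in\Gamma$.
In that case $\nu$ sends the coroot
$w_{\tilde\alpha}(\gamma\tilde\alpha^\vee)=\gamma\tilde\alpha^\vee-c\,\tilde\alpha^\vee$
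to $\frac{1-c}{2}\,e\,u\in\Z u$.

As the intersection of $\tilde\Phi^\vee$ with a $\Gamma$-stable subgroup of $V$,
the set $R$ is a $\Gamma$-stable root system in its span.
It inherits a $\Gamma$-stable positive system $R^+$ from $\tilde\Phi^+$.
Let $\tilde w$ be the unique element of
$\langle w_\beta:\beta^\vee\in R\rangle$ that sends $R^+$ to $-R^+$.
By uniqueness, $\tilde w$ is an involution and commutes with $\Gamma$, hence with
$\nu$.

The sum $\rho$ of the elements of $R^+$ is nonzero, and
$|\Gamma|\rho=\nu\rho\in\Z u$.
Since $\tilde w\rho=-\rho$, we get $\tilde wu=-u$.
Next let $x\in V^\Gamma$ satisfy $\langle\tilde\alpha,x\rangle=0$.
By \eqref{eq:average}, $x$ is orthogonal to $u$, and then to all of $R$, so
$\tilde wx=x$.
Thus $\tilde wx=x-\langle\tilde\alpha,x\rangle u$ for every $x\in V^\Gamma$.
Take $x=\nu y$ with $y\in V$, apply $q$, and use (Q1):
\[
\NN(\tilde wy)=q(\tilde w\nu y)
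=\NN y-\langle\alpha,\NN y\rangle\alpha^\vee=w_\alpha(\NN y).
\qedhere
\]
\end{proof}

\section{Duality and conorms}
\label{sec:conorms}
The dual $G^*$ is a quasisplit connected reductive $k$-group.
The duality is given by maximal $k$-tori $T_0\subseteq G$ and $T_0^*\subseteq G^*$,
each in a Borel $k$-subgroup, and a $\Gal(k)$-equivariant isomorphism
$d_0\colon X^*(T_0^*)\to X_*(T_0)$ that identifies the based root datum of $G^*$
with the dual of that of $G$.

For a maximal $k\sep$-torus $S\subseteq G^*$, call an isomorphism
$d\colon X^*(S)\to X$ \emph{admissible} if
\[
d=\Int(a)_*\circ d_0\circ\Int(b)^*
\]
for some $a\in G(k\sep)$ and $b\in G^*(k\sep)$ with $\lsup aT_0=T$ and
$\lsup bT_0^*=S$.
Such isomorphisms exist by (F1).
We use the same terminology for $\tilde G$.

\begin{defn}
\label{defn:conorm}
Let $S$ be a maximal $k\sep$-torus of $G^*$.
A \emph{conorm} on $S$ is a $k\sep$-homomorphism $f\colon S\to\tilde G^*$ that maps
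into some maximal $k\sep$-torus $\tilde S$ and satisfies
\[
f^*=d\inv\circ\NN\circ\tilde d
\]
for some admissible $d\colon X^*(S)\to X$ and
$\tilde d\colon X^*(\tilde S)\to\tilde X$.
It is a \emph{$k$-conorm} if $S$ and $f$ are defined over $k$.
\end{defn}

\begin{rem}
\label{rem:orbit}
Since $d_0$ identifies the two Weyl groups, changing $a$ has the same effect on $d$
as a suitable change of $b$.
So we may hold $a$ fixed and let $b$ run over $G^*(k\sep)$, and likewise for
$\tilde G$.
This shows that the conorms form a single orbit under the action
\[
f\longmapsto\Int(h)\circ f\circ\Int(g)\inv,
\qquad g\in G^*(k\sep),\ h\in\tilde G^*(k\sep).
\]
The orbit is $\Gal(k)$-stable, because $\NN$, $d_0$, and $\tilde d_0$ are
equivariant.
\end{rem}

\begin{rem}
\label{rem:compare}
The maps $\hN_S$ of \cite[\S\S9--10]{AL1} are $k$-conorms, whatever choices are
made in constructing them.
Indeed, they are given by the formula of Definition~\ref{defn:conorm}, in which $d$
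and $\tilde d$ are the transposes of the duality maps built in \cite[\S8]{AL1}.
Those are admissible by their construction and are required to be
$\Gal(k)$-equivariant, so $\hN_S$ is defined over $k$.
One is also allowed there to pass to an \emph{equivalent} datum.
By definition, this is a parascopic datum obtained by conjugating the given one by
some $g\in G(k\sep)$ and $\tilde g\in\tilde G(k\sep)$.
Its norm is $\Int(g)_*\circ\NN\circ\Int(\tilde g)_*\inv$.
The two outer factors can be absorbed into $d$ and $\tilde d$, so it has the same
conorms.
\end{rem}

\begin{prop}
\label{prop:conorm}
Let $f$ be a conorm on $S$.
\begin{enumerate}[(i)]
\item\label{item:conjugate}
Every conorm on $S$ equals $\Int(h)\circ f$ for some $h\in\tilde G^*(k\sep)$.
\item\label{item:connected}
Let $s\in S(k\sep)$.
Suppose that $n\in N_{G^*}(S)(k\sep)$ and $m\in\tilde G^*(k\sep)$ satisfy
$f\circ\Int(n)=\Int(m)\circ f$.
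If $n\in C_{G^*}(s)\conn$, then $m\in C_{\tilde G^*}(f(s))\conn$.
\end{enumerate}
\end{prop}

\begin{proof}
Use $d$ and $\tilde d$ to identify $X^*(S)$ with $X$ and $X^*(\tilde S)$ with
$\tilde X$.
Then $f^*=\NN$, and the root systems of $G^*$ and $\tilde G^*$ are $\Phi^\vee$ and
$\tilde\Phi^\vee$.
Let $s\in S(k\sep)$, and let $\alpha\in\Phi$ satisfy $\alpha^\vee(s)=1$.
Lemma~\ref{lem:reflection} gives $f\circ w_\alpha=\tilde w\circ f$, where
$\tilde w$ is a product of reflections $w_\beta$ with
$\beta^\vee(f(s))=(\NN\beta^\vee)(s)=1$.
By (F3) and (F1), $\tilde w$ has a representative in
$C_{\tilde G^*}(f(s))\conn(k\sep)$.
By (F3) again, such $w_\alpha$ generate the Weyl group of $C_{G^*}(s)\conn$.
So for each $n\in C_{G^*}(s)\conn(k\sep)$ normalizing $S$, we have
\begin{equation}
\label{eq:lift}
f\circ\Int(n)=\Int(m_0)\circ f
\quad\text{for some }m_0\in C_{\tilde G^*}(f(s))\conn(k\sep).
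\end{equation}

Part \eqref{item:conjugate} follows from Remark~\ref{rem:orbit} and the case $s=1$
of \eqref{eq:lift}.
In part \eqref{item:connected}, the element $m_0\inv m$ lies in the centralizer of
the torus $f(S)$.
This centralizer is connected by (F2), and it centralizes $f(s)$.
Hence it lies in $C_{\tilde G^*}(f(s))\conn$, and so does $m$.
\end{proof}

\begin{prop}
\label{prop:geometric}
There is a unique $k$-morphism $\hN$, from the variety of semisimple geometric
conjugacy classes of $G^*$ to that of $\tilde G^*$, that sends the class of $s$ to
the class of $f(s)$ for every conorm $f\colon S\to\tilde G^*$ and every
$s\in S(\bar k)$.
\end{prop}

\begin{proof}
Choose maximal $k$-tori $S\subseteq G^*$ and $\tilde S\subseteq\tilde G^*$, and a
conorm $f\colon S\to\tilde S$.
The two varieties are $S/W(G^*,S)$ and $\tilde S/W(\tilde G^*,\tilde S)$.
By Proposition~\ref{prop:conorm}\eqref{item:conjugate}, $f$ descends to a
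$k\sep$-morphism $\hN$ between them.
By Remark~\ref{rem:orbit}, every conorm induces the same map on classes.
This applies to each $\sigma(f)$, so $\hN$ is defined over $k$.
Uniqueness holds because $\hN$ is prescribed on all $\bar k$-points.
\end{proof}

\section{Conorms defined over $k$}
\label{sec:existence}
The following result is \cite[Theorem~1.1]{Ra}.
It was found independently by Gille \cite{Gi}, and it goes back to
\cite[Corollary~2.2]{Ko}.

\begin{thm}
\label{thm:tori}
Let $H$ be a connected reductive $k$-group, and let $A$ be a maximal $k$-torus
contained in a Borel $k$-subgroup.
For every continuous cocycle $\sigma\mapsto w_\sigma$ of $\Gal(k)$ in $W(H,A)$,
there is an $h\in H(k\sep)$ such that each $h\inv\sigma(h)$ normalizes $A$ and
represents $w_\sigma$.
\end{thm}

The usual formulation concerns semisimple groups and cohomology classes.
To obtain ours, apply it to the derived group of $H$, and then multiply $h$ on the
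right by a suitable element of $N_H(A)(k\sep)$.

\begin{prop}
\label{prop:existence}
Every maximal $k$-torus $S\subseteq G^*$ carries a $k$-conorm.
\end{prop}

\begin{proof}
Let $A$ be a maximal $k$-torus in a Borel $k$-subgroup of $\tilde G^*$.
Choose a conorm $f\colon S\to A$, and a Borel subgroup $B\supseteq A$ of the
connected reductive group $M=C_{\tilde G^*}(f(S))$.
Let $\sigma\in\Gal(k)$.
By Remark~\ref{rem:orbit} and Proposition~\ref{prop:conorm}\eqref{item:conjugate},
$\sigma(f)$ is conjugate to $f$.
By (F1) for $M$, some $n_\sigma\in\tilde G^*(k\sep)$ therefore conjugates the
triple $(\sigma(f),\sigma(B),A)$ to $(f,B,A)$, and the stabilizer of the latter
triple is $A(k\sep)$.
So the image $w_\sigma$ of $n_\sigma$ in $W(\tilde G^*,A)$ is uniquely determined.
Uniqueness gives $w_{\sigma\tau}=w_\sigma\,\sigma(w_\tau)$, and this cocycle is
continuous because $f$ and $B$ are defined over a finite separable extension of
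$k$.
With $h$ as in Theorem~\ref{thm:tori}, we have
\[
\sigma(\Int(h)\circ f)=\Int(h)\circ w_\sigma\circ\sigma(f)=\Int(h)\circ f
\]
for all $\sigma$.
Thus $\Int(h)\circ f$ is a $k$-conorm.
\end{proof}

\section{Main Theorem}
\label{sec:main}

\begin{thm}
\label{thm:main}
For $i=1,2$, let $S_i$ be a maximal $k$-torus of $G^*$, let $f_i$ be a $k$-conorm
on $S_i$, and let $s_i\in S_i(k)$.
If $s_1$ and $s_2$ are stably conjugate in $G^*(k)$, then $f_1(s_1)$ and $f_2(s_2)$
are stably conjugate in $\tilde G^*(k)$.
\end{thm}

\begin{rem}
\label{rem:main}
By Remark~\ref{rem:compare}, we may take $f_i=\hN_{S_i}$, and this case is
\cite[Theorem~11.1]{AL1}.
Every semisimple $s\in G^*(k)$ lies in a maximal $k$-torus, which carries a
$k$-conorm $f$ by Proposition~\ref{prop:existence}.
By the theorem, $s\mapsto f(s)$ gives a well-defined map $\hN^{\mathrm{st}}$ on
semisimple stable classes.
It refines $\hN$ by Proposition~\ref{prop:geometric}.
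\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $H=C_{G^*}(s_1)\conn$.
Choose $g\in G^*(k\sep)$ with $\lsup gs_1=s_2$ and $g\inv\sigma(g)\in H$ for all
$\sigma\in\Gal(k)$.
Both $S_1$ and $g\inv S_2\,g$ are maximal $k\sep$-tori of $H$.
After multiplying $g$ on the right by an element of $H(k\sep)$, we may thus also
assume that $\lsup gS_1=S_2$.
Each $g\inv\sigma(g)$ then normalizes $S_1$.

Since $f_2\circ\Int(g)$ is a conorm on $S_1$,
Proposition~\ref{prop:conorm}\eqref{item:conjugate} gives an
$h\in\tilde G^*(k\sep)$ with
\[
f_2\circ\Int(g)=\Int(h)\circ f_1 .
\]
In particular, $f_2(s_2)=\lsup hf_1(s_1)$.
As $f_1$ and $f_2$ are defined over $k$, applying $\sigma$ yields
$f_2\circ\Int(\sigma(g))=\Int(\sigma(h))\circ f_1$.
Comparing the two equations, we find
\[
f_1\circ\Int\bigl(g\inv\sigma(g)\bigr)=\Int\bigl(h\inv\sigma(h)\bigr)\circ f_1 .
\]
By Proposition~\ref{prop:conorm}\eqref{item:connected}, $h\inv\sigma(h)$ lies in
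$C_{\tilde G^*}(f_1(s_1))\conn$, as required.
\end{proof}

\begin{cor}
\label{cor:rational}
Let $k$ be perfect of cohomological dimension at most $1$; for instance, let $k$ be
finite.
Then $\hN^{\mathrm{st}}$ maps semisimple conjugacy classes of $G^*(k)$ to
semisimple conjugacy classes of $\tilde G^*(k)$.
\end{cor}

\begin{proof}
Over such a field, $H^1(k,H)$ is trivial for every connected reductive $k$-group
$H$ \cite[III.2.3]{Se}.
So if $g$ realizes a stable conjugacy from $s_1$ to $s_2$, in either group, then
there is a $k\sep$-point $z$ of the connected centralizer of $s_1$ with
$g\inv\sigma(g)=z\inv\sigma(z)$ for all $\sigma$.
The element $gz\inv$ is rational and conjugates $s_1$ to $s_2$.
Hence semisimple stable classes are rational classes.
\end{proof}

\begin{example}
\label{ex:needed}
Condition (Q2) cannot be dropped.
Let $k=\Q$ and $\Gamma=1$, and take split tori with $X=\tilde X=\Z^2$ and $q$ the
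identity.
Let $\tilde G=\GL_2$, with root $(1,-1)$ and coroot $(1,-1)$.
Let $G\cong\PGL_2\times\GL_1$ have root $(1,-1)$ and coroot $(2,0)$.
All the conditions of \cite[Definition~4.1]{AL1} hold, and the identity map of
$\GL_1\times\GL_1$ serves as a $k$-conorm.
The reflection of $G^*$ acts by $(t_1,t_2)\mapsto(t_1\inv,t_1^2t_2)$, so $(2,1)$
and $(\frac12,4)$ are conjugate in $G^*(\Q)$.
Their images $\diag(2,1)$ and $\diag(\frac12,4)$ in $\tilde G^*=\GL_2$ have
different eigenvalues.
\end{example}

\end{document}
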